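\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\sV}{\mathsf V}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sharp global regularity for higher order systems]{Sharp global regularity for higher order\\ $p$-Laplace type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

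\begin{abstract}
We consider the Dirichlet problem for $\A^*S(\A u)=f$, where $\A$ is an elliptic operator of arbitrary order and $S$ is a monotone field of $p$-growth, $1<p<\infty$. We show that $|\A u|^{(p-2)/2}\A u$ lies in $W^{1,2}$ up to the boundary. Global Calder\'on--Zygmund estimates follow, and so does H\"older continuity of $\A u$ in the plane. An example shows that the exponents and the dimension cannot be raised within this class. The results cover the clamped $p$-biharmonic equation and best approximation by harmonic functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theory of Agmon, Douglis and Nirenberg \cite{ADN}, solutions to linear strongly elliptic Dirichlet problems are as regular at a smooth boundary as in the interior, whatever the order of the system. For problems of $p$-Laplace type, differentiability is measured through the map
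\[
V(z):=|z|^{\frac{p-2}{2}}z .
\]
For instance, if $\Omega\subset\R^n$ is a smooth bounded domain and $u\in W^{1,p}_0(\Omega)$ solves $-\dv(|\nabla u|^{p-2}\nabla u)=f$, then
\[
f\in W^{1,p'}(\Omega)\quad\implies\quad V(\nabla u)\in W^{1,2}(\Omega).
\]
This property is often called \emph{natural regularity}. Its interior version goes back to Uhlenbeck \cite{Uhl}. At the boundary, one estimates the tangential derivatives by difference quotients and solves the equation for the normal one. The last step is already delicate if $\nabla u$ is replaced by its symmetric part. That case was treated by Seregin and Shilkin \cite{SS}, by Berselli and R\r{u}\v{z}i\v{c}ka \cite{BR}, and for all $p>1$ by Behn and Diening \cite{BD}.

\subsection{Higher order systems}
For equations of higher order the last step breaks down. A model is the clamped $p$-biharmonic equation
\begin{equation}\label{eq:bih}
\Delta\big(|\Delta u|^{p-2}\Delta u\big)=f\ \text{ in }\Omega,\qquad u=|\nabla u|=0\ \text{ on }\partial\Omega .
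\end{equation}
It determines only the \emph{second} normal derivative of $|\Delta u|^{p-2}\Delta u$. Recovering the first one calls for a singular integral estimate in $L^2$ with the weight $|\Delta u|^{2-p}$, which need not be a Muckenhoupt weight. The pressure causes a similar difficulty for non-Newtonian fluids, where unweighted estimates lose integrability; see \cite{BKR}. In the plane, non-degenerate higher order problems were studied by Ne\v{c}as \cite{Nec} and Star\'a \cite{Sta}. To our knowledge, natural regularity up to the boundary has remained open for \eqref{eq:bih} when $p\neq2$, and likewise for minimizers of $\int|D^ku|^p$ with $k\ge2$.

We prove it for all orders, dimensions and exponents. Throughout, $n\ge2$, $k\ge1$, $1<p<\infty$, and $\Omega\subset\R^n$ is a bounded domain with smooth boundary. Let
\[
\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad A_\alpha\in\R^{M\times N},
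\]
be \emph{elliptic}, which means that $\A(\xi)=\sum\xi^\alpha A_\alpha$ is injective for $\xi\in\R^n\setminus\{0\}$. We study
\begin{equation}\label{eq:main}
\A^*S(\A u+F)=\A^*G\ \text{ in }\Omega,\qquad u\in W^{k,p}_0(\Omega,\R^N).
\end{equation}
The field $S\colon\R^M\to\R^M$ satisfies $S(0)=0$ and, for some $0<\nu\le L$ and all $y\neq z$,
\begin{equation}\label{eq:S}
\left\{
\begin{aligned}
(S(y)-S(z))\cdot(y-z)&\ge\nu\,(|y|+|z|)^{p-2}|y-z|^2,\\
|S(y)-S(z)|&\le L\,(|y|+|z|)^{p-2}|y-z|.
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{T1}
Let $u$ be the weak solution to \eqref{eq:main} with $F\in W^{2,p}(\Omega)$ and $G\in W^{2,p'}(\Omega)$. Then $V(\A u+F)\in W^{1,2}(\Omega)$, and
\[
\int_\Omega|\nabla V(\A u+F)|^2\,dx\le c\Big[\|F\|_{W^{2,p}(\Omega)}^p+\|G\|_{W^{2,p'}(\Omega)}^{p'}\Big]
\]
with $c=c(p,\nu,L,\A,\Omega)$.
\end{theorem}

\begin{remark}
Boundary values $g$ correspond to $F=\A g$. If $k\ge2$, every $f\in L^{p'}(\Omega)$ equals $\A^*G$ for some $G\in W^{2,p'}(\Omega)$, as one sees from the fundamental solution of $\A^*\A$. The non-degenerate field $(\mu^2+|z|^2)^{(p-2)/2}z$ is included by appending a zero component to $\A$ and the constant $\mu$ to $F$.
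\end{remark}

The local form of Theorem~\ref{T1} is an a priori estimate that allows rough data to be treated by comparison. We read $\frac n{n-2}$ as $\infty$ if $n=2$.

\begin{theorem}\label{T2}
Let $1\le q<\frac{n}{n-2}$. The weak solution to \eqref{eq:main} satisfies
\[
\int_\Omega|D^ku|^{pq}\,dx\le c(p,q,\nu,L,\A,\Omega)\int_\Omega\big(|F|^p+|G|^{p'}\big)^q\,dx .
\]
\end{theorem}

Estimates in such a range are known for second order systems \cite{KM} and, in the interior, for higher order systems \cite{Hab}.

\begin{theorem}\label{T3}
Let $n=2$ and $F,G\in C^{0,\alpha}(\overline\Omega)$ with $\alpha\in(0,1)$. Then $\A u\in C^{0,\gamma}(\overline\Omega)$ for some $\gamma>0$ which is independent of $F$ and $G$.
\end{theorem}

For \eqref{eq:bih} with $f\in L^{p'}(\Omega)$, we obtain $V(\Delta u)\in W^{1,2}(\Omega)$. Linear theory then gives $u\in W^{3,p}(\Omega)$ if $p\le2$. If $n=2$, Theorem~\ref{T3} gives $u\in C^{2,\gamma}(\overline\Omega)$ for every $p>1$.

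The problem dual to \eqref{eq:bih} is best approximation by harmonic functions. Khavinson, McCarthy and Shapiro \cite{KMS} raised the question of which regularity properties, such as H\"older continuity, pass from a function to its best approximant in the mean.

\begin{corollary}\label{C}
Let $1<s<\infty$ and $g\in L^s(\Omega)$. Let $h$ minimize $\|g-h\|_{L^s(\Omega)}$ among harmonic functions.
\begin{enumerate}
\item If $g\in W^{2,s}(\Omega)$, then $|g-h|^{\frac{s-2}2}(g-h)\in W^{1,2}(\Omega)$.
\item If $s\le t<\frac{ns}{n-2}$, then $\|h\|_{L^t(\Omega)}\le c\|g\|_{L^t(\Omega)}$.
\item If $n=2$ and $g$ is H\"older continuous on $\overline\Omega$, then so is $h$, possibly with a smaller exponent.
\end{enumerate}
\end{corollary}

\subsection{Optimality}
Let $n\ge3$, $p>1$ and $0<\beta<\frac{n-2}p$. We construct a field $S$ satisfying \eqref{eq:S} and a weak solution $w$ of $\dv S(\nabla w)=0$ with $|\nabla w|=c|x|^{-\beta}$. Like the examples of \v{S}ver\'ak and Yan \cite{SY}, it is homogeneous and equivariant.

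For a large odd integer $m$ let $Y(\omega)=\omega^{\otimes m}$ on the unit sphere, and let $w(r\omega)=r^{1-\beta}Y(\omega)$. Put $\gamma_1=1-\beta$, $\gamma_2=n-1-\beta(p-1)$, and
\[
X_1=\gamma_1Y\otimes\omega+\nabla_{\mathbb S}Y,\qquad X_2=-\Delta_{\mathbb S}Y\otimes\omega+\gamma_2\nabla_{\mathbb S}Y .
\]
Then $\nabla w=r^{-\beta}X_1$. The field $r^{-\beta(p-1)}X_2$ is divergence free in $\R^n$, the origin being removable since $\gamma_2>0$. Write $t=\omega\cdot\omega'$, $s=1-t^2$ and $b=\gamma_1+\gamma_2=n-\beta p\in(2,n)$. Differentiating $Y(\omega)\cdot Y(\omega')=t^m$ gives
\begin{gather*}
\psi(t):=-\Delta_{\mathbb S}Y(\omega)\cdot Y(\omega')=mt^{m-2}\big[n-1-(m+n-2)s\big],\\
K(t):=X_2(\omega)\cdot X_1(\omega')=b\,t\psi(t)+s\psi'(t)+\gamma_2(\gamma_1+n-2)\,m\,s\,t^{m-1}.
\end{gather*}
With $O(1)$ bounded independently of $m$, this reads
\[
K(t)=mt^{m-3}\Big[b(n-1)+\big((n+1-b)m+O(1)\big)s-\big((m-b)(m+n-2)+O(1)\big)s^2\Big].
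\]
We have $0\le t^{m-3}\le e^{-(m-3)s/2}$, and $b>2$ implies $\frac{n+1-b}{b(n-1)}<\frac12$. Hence $K(t)\le K(1)e^{-s}\le K(1)(1-\frac s2)$ if $m$ is large.

On the cone $\mathcal C$ of points $z=aX_1(\omega)$, $a\ge0$, put $f(z)=\frac12a^2$ and $g(z)=aX_2(\omega)/K(1)$. The maps $X_1,X_2$ are smooth and even, so
\[
f(z')-f(z)-g(z)\cdot(z'-z)\ge\tfrac12\big[(a-a')^2+aa's\big]\ge c\big[|z-z'|^2+|g(z)-g(z')|^2\big].
\]
In particular $f$ and $g$ are well defined. We use the following theorem from \cite{ALM}. If for a jet $(f,g)$ the left-hand side is at least $\frac1{2\lambda}|g(z)-g(z')|^2$, then the convex envelope of
\[
y\mapsto\inf_{z\in\mathcal C}\big\{f(z)+g(z)\cdot(y-z)+\tfrac\lambda2|y-z|^2\big\}
\]
is of class $C^{1,1}$ and has the jet $(f,g)$ on $\mathcal C$. Apply this after subtracting $\eps|z|^2$, and add $\eps|z|^2$ back. We obtain a uniformly convex, positively $2$-homogeneous extension $\frac12\varrho^2\in C^{1,1}$ of our jet, where $\varrho$ is a convex gauge. The field $S=\varrho^{p-1}\nabla\varrho$ satisfies \eqref{eq:S}, because $DS$ is comparable to $\varrho^{p-2}D^2(\varrho^2)$. Moreover, $S(\nabla w)=r^{-\beta(p-1)}X_2/K(1)$, as required.

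Subtracting a smooth function that equals $w$ near $\partial B_1$, we get a solution to \eqref{eq:main} in $B_1$ with $\A=\nabla$ and smooth data. Let $\beta\uparrow\frac{n-2}p$. It follows that, for every $p$ and every $n\ge3$, Theorem~\ref{T1} fails with $W^{1,s}$, $s>2$, in place of $W^{1,2}$, Theorem~\ref{T2} fails for $q>\frac n{n-2}$, and Theorem~\ref{T3} fails.

This concerns the whole class \eqref{eq:S}. We do not know whether Corollary~\ref{C}\,(3) holds for $n\ge3$, and we do not treat the endpoint $q=\frac n{n-2}$.

\subsection{Comments on techniques}
We never solve the equation for the normal derivative. We work instead in cylinders that lie close to the boundary without touching it. If the tangential derivatives are small in such a cylinder, then $\A u+F$ is close to a function of one variable. These one-dimensional solutions are determined by polynomials of bounded degree. As a result, a layer of relative thickness $\theta$ carries at most the fraction $c\theta^\delta$ of their Dirichlet energy. When we sum over all positions and scales, each point is counted about $\log(1/\theta)$ times, and the error can be absorbed. Singular integrals enter only in Orlicz spaces with a constant shift, so no weighted estimate is needed.

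Theorem~\ref{T2} then follows by the level set method of \cite{CP,AM}. We use the version that requires only higher integrability of the comparison maps, see \cite{KM}, and we arrange the stopping time argument as in \cite[\S\,6]{BDLM}. For Theorem~\ref{T3} we compare at an intermediate scale, as in \cite{Man}.

\section{Notation and preliminaries}

We write $p'=\frac p{p-1}$ and $\delta:=\min\{p,p'\}-1\in(0,1]$. The symbols $\lesssim$ and $\approx$ hide constants depending on $p,\nu,L,\A,\Omega$, and further dependencies are shown by subscripts. Rotating the coordinates moves $\A$ within a compact family of elliptic operators, and all constants are uniform on this family. We set $B_r^+=B_r\cap\{x_n>0\}$, and $(g)_D$ is the mean of $g$ over $D$. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, and fix $d_o>0$ such that the signed distance is smooth where $d<2d_o$. There, $\nabla_T$ denotes the part of the gradient orthogonal to $\nabla d$.

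\begin{definition}
Let $D$ be open, $F\in L^p(D)$ and $G\in L^{p'}(D)$. A map $u\in W^{k,p}(D,\R^N)$ is a \textbf{local solution} in $D$ if
\[
\int_D\big(S(\A u+F)-G\big)\cdot\A\psi\,dx=0\qquad\text{for all }\psi\in W_0^{k,p}(D,\R^N).
\]
It is the \textbf{weak solution} to \eqref{eq:main} if $D=\Omega$ and $u\in W^{k,p}_0(\Omega,\R^N)$. We abbreviate
\[
Z:=\A u+F,\qquad\sigma:=S(Z),\qquad\sV:=V(Z).
\]
\end{definition}

By monotonicity and \eqref{eq:korn} below, the weak solution exists and is unique. Testing with $u$ gives
\begin{equation}\label{eq:energy}
\int_\Omega|D^ku|^p\,dx\lesssim\int_\Omega|F|^p+|G|^{p'}\,dx .
\end{equation}
The class of problems is invariant under the dilations $u\mapsto r^{-k}u(r\,\cdot)$. It is also invariant under $(u,F,G,S)\mapsto(\lambda u,\lambda F,\lambda^{p-1}G,\lambda^{p-1}S(\cdot/\lambda))$, which we call normalization.

\subsection{Algebraic inequalities}
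For $a,t\ge0$ let
\[
\varphi_a(t):=(a+t)^{p-2}t^2,\qquad\varphi_a^*(t):=(a^{p-1}+t)^{p'-2}t^2 .
\]
Uniformly in $a$, these are comparable to a pair of conjugate convex functions. For $\lambda>0$, the quotient $\varphi_a(\lambda t)/\varphi_a(t)$ lies between $\lambda^2$ and $\lambda^p$, and the same holds for $\varphi_a^*$ with $p'$ in place of $p$. The next facts can be found in \cite{DE,DK}.

\begin{lemma}
For $y,z\in\R^M$, $a,s,t\ge0$ and $\eps>0$, we have
\begin{gather}
(S(y)-S(z))\cdot(y-z)\approx|V(y)-V(z)|^2\approx\varphi_{|z|}(|y-z|)\approx\varphi^*_{|z|}(|S(y)-S(z)|),\label{eq:equiv}\\
st\le\eps\varphi_a(s)+c_\eps\varphi_a^*(t),\label{eq:young}\\
\varphi_{|y|}(t)\le c_\eps\varphi_{|z|}(t)+\eps|V(y)-V(z)|^2.\label{eq:shift}
\end{gather}
Inequality \eqref{eq:shift} also holds with $\varphi^*$ in place of $\varphi$.
\end{lemma}

The inequalities of Jensen and Poincar\'e hold for $\varphi_a$ and $\varphi^*_a$ with constants independent of $a$. By Marcinkiewicz interpolation, so does the bound $\int\varphi_a(|Tg|)\lesssim\int\varphi_a(|g|)$ for Calder\'on--Zygmund operators $T$.

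\subsection{Elliptic operators}
For $g\in L^p(\R^n,\R^M)$ we define $v=\mathcal Pg$, up to a polynomial of degree less than $k$, by
\[
\widehat{\partial^\alpha v}(\xi)=\xi^\alpha\big(\A(\xi)^T\A(\xi)\big)^{-1}\A(\xi)^T\hat g(\xi),\qquad|\alpha|=k .
\]
Then $\A^*(g-\A\mathcal Pg)=0$, and $\mathcal P\A w=w$ for compactly supported $w\in W^{k,p}(\R^n)$. The multipliers are smooth and $0$-homogeneous. Hence $D^k\mathcal P$ is bounded on $L^s$ for $1<s<\infty$, and for $g,w$ as above
\begin{equation}\label{eq:korn}
\int\varphi_a(|D^k\mathcal Pg|)\lesssim\int\varphi_a(|g|),\qquad\int\varphi_a(|D^kw|)\lesssim\int\varphi_a(|\A w|).
\end{equation}

Let $\Pi(\xi)$ be the orthogonal projection onto the range of $\A(\xi)$. As in \cite{VS}, put
\[
\mathbb D(\xi):=\det\big(\A(\xi)^T\A(\xi)\big),\qquad\B(\xi):=\mathbb D(\xi)\big(I-\Pi(\xi)\big).
\]
By Cramer's rule, both are homogeneous polynomials of degree $l=2kN$. The corresponding differential operators satisfy $\B\A=0$ and $\B^*=\B$. Moreover, $\mathbb DR=0$ holds whenever $\B R=0$ and $\A^*R=0$, and also whenever $\A^*\A R=0$. As $\mathbb D$ is a scalar elliptic operator,
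\begin{equation}\label{eq:smooth}
\mathbb DR=0\ \text{ in }B_2\quad\implies\quad\|R\|_{C^2(B_1)}\lesssim\int_{B_2}|R|\,dx .
\end{equation}

\section{Interior and tangential differentiability}

\subsection{Translations}
The following lemma serves both in the interior and at a flat boundary.

\begin{lemma}\label{L:dq}
Let $D=B_2$ and $i\le n$, or let $D=B_2^+$ and $i<n$. Suppose that $Z=z+\A v+H$ in $D$, where $z\in\R^M$, $H\in W^{2,p}(D)$, and $v\in W^{k,p}(B_2)$ vanishes outside $D$. Suppose that $\A^*(S(Z)-G)=0$ in $D$, with $G\in W^{2,p'}(D)$. Then
\[
\int_{D\cap B_1}|\partial_i\sV|^2\lesssim\sK:=\int_D\varphi_{|z|}\Big(\sum_{j\le k}|D^jv|+\sum_{j\le2}|D^jH|\Big)+\varphi^*_{|z|}\big(|\nabla G|+|D^2G|\big).
\]
\end{lemma}

\beg{proof}
Write $\varphi=\varphi_{|z|}$, $\varphi^*=\varphi^*_{|z|}$ and $\sigma_o=\sigma-S(z)$. By \eqref{eq:equiv}, we have $\int_D\varphi(|Z-z|)+\varphi^*(|\sigma_o|)\lesssim\sK$. Let $\zeta$ be the $k$-th power of a cut-off function between $B_1$ and $B_{3/2}$, so that $|D^j(\zeta^2)|\lesssim\zeta$ for $j\le k$. For $0<h<\frac18$ let $\Delta_h$ be the difference quotient in the direction $e_i$, and set
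\[
w=\Delta_hv,\qquad W=\sum_{j<k}|D^jw|,\qquad b=\A(\zeta^2w)-\zeta^2\A w .
\]
Jensen's inequality gives $\int_{B_{3/2}}\varphi(W)\lesssim\sK$, and the product rule gives
\begin{equation}\label{eq:b}
|b|\lesssim\zeta W,\qquad|\nabla b|\lesssim|D^k(\zeta w)|+W\chi_{B_{3/2}} .
\end{equation}
We test the equation with $\Delta_{-h}(\zeta^2w)$ and use $\Delta_hZ=\A w+\Delta_hH$. This yields
\[
\sI:=\int\zeta^2|\Delta_h\sV|^2\approx\int\zeta^2\Delta_h\sigma\cdot\Delta_hH+\int\Delta_hG\cdot(\zeta^2\A w+b)-\int\Delta_h\sigma\cdot b .
\]
The first two terms on the right add up to
\[
-\int\sigma_o\cdot\Delta_{-h}(\zeta^2\Delta_hH)-\int\Delta_{-h}(\zeta^2\Delta_hG)\cdot\A v+\int\Delta_hG\cdot b,
\]
which is at most $c\sK$ by \eqref{eq:young} and Jensen's inequality. For the third term, let $Z_h=Z(\cdot+he_i)$ and $\mu=\max\{|Z|,|Z_h|\}$.

If $p\ge2$, then $|\Delta_h\sigma|\lesssim\mu^{\frac{p-2}2}|\Delta_h\sV|$ and $\mu^{p-2}W^2\le\varphi(|Z-z|+|Z_h-z|+W)$. By \eqref{eq:b}, the third term is at most $\eps\sI+c_\eps\sK$.

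If $p<2$, the third term equals $\int\sigma_o\cdot\Delta_{-h}b$, which is at most $\eps\int\varphi(|\nabla b|)+c_\eps\sK$. From \eqref{eq:b} and \eqref{eq:korn} we get $\int\varphi(|\nabla b|)\lesssim\int\varphi(\zeta|\Delta_hZ|)+\sK$. Furthermore, \eqref{eq:shift} and $\varphi_\mu(t)\le\mu^{p-2}t^2$ imply
\[
\varphi(\zeta|\Delta_hZ|)\lesssim\zeta^2|\Delta_h\sV|^2+\varphi(|Z-z|)+\varphi(|Z_h-z|).
\]

In both cases $\sI\le c\eps\sI+c_\eps\sK$. We absorb the first term and let $h\downarrow0$.
\end{proof}

The data will be measured by the function
\[
\sD_r:=\varphi_{|Z|}\big(r|\nabla F|+r^2|D^2F|\big)+\varphi^*_{|Z|}\big(r|\nabla G|+r^2|D^2G|\big).
\]
We write $\sD_d$ for its value at $r=d(x)$. Until the end of \S\,\ref{S:normal}, we assume $F\in W^{2,p}$ and $G\in W^{2,p'}$.

\begin{lemma}[Interior estimate]\label{L:int}
If $u$ is a local solution in $B_{4r}$, then for every $z\in\R^M$
\[
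\int_{B_r}|\nabla\sV|^2\lesssim\frac1{r^2}\int_{B_{4r}}|\sV-V(z)|^2+\sD_r .
\]
\end{lemma}

\begin{proof}
We may take $r=1$. Let $g=\chi_{B_4}(Z-z-F+(F)_{B_4})$ and $v=\mathcal Pg$, with $(D^jv)_{B_2}=0$ for $j<k$. In $B_4$, the function $g$ differs from $\A u$ by a constant. Hence $R=g-\A v$ satisfies $\B R=0$ and $\A^*R=0$ there. We apply Lemma~\ref{L:dq} with $H=R+F-(F)_{B_4}$. By \eqref{eq:korn}, \eqref{eq:smooth} and Poincar\'e's inequality,
\[
\sK\lesssim\int_{B_4}\varphi_{|z|}\big(|Z-z|+|\nabla F|+|D^2F|\big)+\varphi^*_{|z|}\big(|\nabla G|+|D^2G|\big).
\]
The claim follows from \eqref{eq:equiv} and \eqref{eq:shift}.
\end{proof}

\subsection{Tangential flows}

\begin{lemma}[Tangential estimate]\label{L:tan}
Under the assumptions of Theorem~\ref{T1},
\[
\int_{\Omega\cap\{d<d_o\}}|\nabla_T\sV|^2\lesssim\|F\|^p_{W^{2,p}(\Omega)}+\|G\|^{p'}_{W^{2,p'}(\Omega)} .
\]
\end{lemma}

\begin{proof}
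We normalize the right-hand side to $1$, so that $\|u\|_{W^{k,p}}\lesssim1$. Let $\rho\in C_c^\infty(\R^n)$ equal the signed distance where $d\le d_o$. The fields $X_{ij}=\partial_i\rho\,e_j-\partial_j\rho\,e_i$ are divergence free and tangent to $\partial\Omega$. They satisfy $\sum_{i<j}|X_{ij}\cdot\nabla\sV|^2=|\nabla_T\sV|^2$ on $\Omega\cap\{d<d_o\}$. Fix one of them, and let $T_h$ denote composition with its flow at time $h$. Then $T_h$ preserves $W^{k,p}_0(\Omega)$ and integrals over $\Omega$. It suffices to show that $\sI_h:=\|T_h\sV-\sV\|_{L^2(\Omega)}\lesssim h$ for $0<h<1$.

By the chain rule, $T_{-h}\A T_h=\A+h\mathbb C+h^2\mathbb C_h$ for $|h|<1$. Here $\mathbb C$ and $\mathbb C_h$ are differential operators of order at most $k$ with smooth, uniformly bounded coefficients. Let $\tau_h^2=T_h+T_{-h}-2$. Testing with $\tau_h^2u$ gives
\[
\int_\Omega(\sigma-G)\cdot\tau^2_h\A u=-h\mathsf J+O(h^2),\qquad\mathsf J:=\int_\Omega(\sigma-G)\cdot(T_h-T_{-h})\mathbb Cu .
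\]
The operator $\tau_h^2$ is symmetric, and $\|\tau_h^2F\|_{L^p}+\|\tau_h^2G\|_{L^{p'}}\lesssim h^2$. Therefore
\[
\sI_h^2\approx\int_\Omega(T_h\sigma-\sigma)\cdot(T_hZ-Z)=-\int_\Omega\sigma\cdot\tau_h^2Z\lesssim h|\mathsf J|+h^2 .
\]
It remains to prove $|\mathsf J|\lesssim\sI_h+h$.

If $p\ge2$, H\"older's inequality gives $\|T_{\pm h}\sigma-\sigma\|_{L^{p'}}\lesssim\sI_h$. The bound follows by moving $T_h-T_{-h}$ onto $\sigma-G$.

If $p<2$, H\"older's inequality gives $\|T_{\pm h}Z-Z\|_{L^p}\lesssim\sI_h$. Thus $\|\A(T_{\pm h}u-u)\|_{L^p}\lesssim\sI_h+h$, and \eqref{eq:korn} yields $\|T_{\pm h}u-u\|_{W^{k,p}}\lesssim\sI_h+h$. The bound follows because $\|(T_{\pm h}\mathbb C-\mathbb CT_{\pm h})u\|_{L^p}\lesssim h$.
\end{proof}

\section{Differentiability in the normal direction}\label{S:normal}

Boundary values play no role in \S\S\,\ref{S:1d}--\ref{S:sum}. We abbreviate $\Pi=\Pi(e_n)$.

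\subsection{One-dimensional solutions}\label{S:1d}

\begin{lemma}\label{L:1d}
Let $J$ be an interval with $1\le|J|\le2$, and let $Z=Z(x_n)$ satisfy $\sV\in W^{1,2}(J)$. Suppose that $\B Z=0$ and $\A^*S(Z)=0$. Then, for every subinterval $J'$,
\[
\int_{J'}|\sV'|^2\lesssim|J'|^\delta\int_J|\sV'|^2 .
\]
\end{lemma}

\begin{proof}
The two equations say that $P=(I-\Pi)Z$ and $Q=\Pi\sigma$ are polynomials, of degree less than $l$ and $k$ respectively. We have $\sV'=0$ a.e.\ on $\{Z=0\}$. On the open set $\{Z\ne0\}$, both $Z$ and $\sigma$ are locally absolutely continuous, and \eqref{eq:S} gives
\[
|\sigma'|\lesssim|Z|^{p-2}|Z'|,\qquad|\sV'|^2\approx|Z|^{p-2}|Z'|^2\approx\sigma'\cdot Z'=\sigma'\cdot P'+Q'\cdot Z' .
\]
Also $|P'|\le|Z'|$, $|Q'|\le|\sigma'|$ and $|Z|^{2-p}\approx|\sigma|^{p'-2}$. By Young's inequality,
\begin{equation}\label{eq:1d}
|\sV'|^2\approx|Z|^{p-2}|P'|^2+|\sigma|^{p'-2}|Q'|^2\qquad\text{a.e.\ on }\{Z\neq0\}.
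\end{equation}
We normalize so that $\sup_J|Z|=1$. If $\inf_J|Z|\ge\frac12$, then $|\sV'|^2$ is comparable to the non-negative polynomial $|P'|^2+|Q'|^2$. Its supremum is controlled by its integral, which proves the claim.

Otherwise $\int_J|\sV'|^2\gtrsim1$. As $P$ and $Q$ are bounded polynomials, $|P'|+|Q'|\lesssim1$. If $p\ge2$, the first term in \eqref{eq:1d} is bounded. If $p<2$, it is at most $c\sum_i|P_i|^{p-2}|P_i'|$, where we sum over the non-constant components. Each $P_i$ has at most $l$ intervals of monotonicity, and $t\mapsto|t|^{p-2}t$ is $(p-1)$-H\"older continuous. So the integral of this term over $J'$ is at most $c|J'|^{p-1}$. The second term is treated in the same way, with $(Q,p')$ in place of $(P,p)$.
\end{proof}

\subsection{Energy in a thin layer}
For $0<\theta\le\frac1{16}$ let
\[
U_\theta:=\{|x'|<3\}\times(\tfrac\theta4,2),\qquad\Sigma_\theta:=\{|x'|<1\}\times(\theta,3\theta).
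\]

\begin{lemma}\label{L:layer}
There is a constant $c_o$, independent of $\theta$, such that every local solution in a neighborhood of $\overline{U_\theta}$ satisfies
\[
\int_{\Sigma_\theta}|\nabla\sV|^2\le c_o\theta^\delta\int_{U_\theta}|\nabla\sV|^2+c_\theta\int_{U_\theta}\big(|\nabla_{x'}\sV|^2+\sD_1\big).
\]
\end{lemma}

\begin{proof}
The constant $c_o$ is fixed at the end. Suppose that for some $\theta$ the inequality fails with $c_\theta=j$, for solutions indexed by $j\in\mathbb N$. We allow the data, the field $S_j$ and the rotation $\A_j$ of the operator to depend on $j$, and we pass to subsequences freely. In particular, $\A_j$ and $\B_j$ converge to limits, again called $\A$ and $\B$. After normalization,
\begin{equation}\label{eq:contra}
\int_{U_\theta}|\nabla\sV_j|^2=1,\qquad\int_{\Sigma_\theta}|\nabla\sV_j|^2>c_o\theta^\delta,\qquad\int_{U_\theta}|\nabla_{x'}\sV_j|^2+\sD_{1,j}\to0 .
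\end{equation}
Define $z_j$ by $V(z_j)=(\sV_j)_{U_\theta}$. Then $W_j=\sV_j-V(z_j)$ converges to some $W=W(x_n)$, weakly in $W^{1,2}(U_\theta)$, strongly in $L^2(U_\theta)$ and a.e. Since $\eps$ is arbitrary in \eqref{eq:shift}, we also have
\begin{equation}\label{eq:data0}
\int_{U_\theta}\varphi_{|z_j|}(|\nabla F_j|)+\varphi^*_{|z_j|}(|\nabla G_j|)\to0 .
\end{equation}
Recall that $\B_j(Z_j-F_j)=0$ and $\A_j^*(\sigma_j-G_j)=0$. We claim that
\begin{equation}\label{eq:W}
\int_{\theta/2}^{4\theta}|W'|^2\lesssim\theta^\delta .
\end{equation}

\smallskip\noindent\textit{Step 1: Bounded means.}
Suppose that $z_j\to z$. By the Arzel\`a--Ascoli theorem, $S_j$ converges locally uniformly to a field $S$ satisfying \eqref{eq:S}. Then $Z_j\to Z:=V^{-1}(V(z)+W)$ in $L^p$, and $\sigma_j\to S(Z)$ in $L^{p'}$. By \eqref{eq:data0}, $\nabla F_j$ and $\nabla G_j$ tend to $0$ in $L^1$. Hence $\B Z=0$ and $\A^*S(Z)=0$, and Lemma~\ref{L:1d} gives \eqref{eq:W}.

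\smallskip\noindent\textit{Step 2: Unbounded means.}
Suppose that $1\le|z_j|\to\infty$ and $z_j/|z_j|\to\omega$. With $\lambda_j=|z_j|^{\frac{p-2}2}$, put
\[
\bar Z_j=\lambda_j(Z_j-z_j),\qquad\bar S_j(y)=\lambda_j^{-1}\big[S_j(z_j+\lambda_j^{-1}y)-S_j(z_j)\big].
\]
Since $\lambda_j^{-1}=o(|z_j|)$, the fields $\bar S_j$ converge locally uniformly to a field $\bar S$. It satisfies \eqref{eq:S} with exponent $2$ and constants $2^{p-2}\nu$, $2^{p-2}L$. By the homogeneity of $V$, we have $\bar Z_j\to\bar Z:=DV(\omega)^{-1}W$ a.e. Note that
\[
\varphi_{|z_j|}(\lambda_j^{-1}t)\gtrsim\min\{t^2,t^p\},\qquad\varphi^*_{|z_j|}(\lambda_jt)\gtrsim\min\{t^2,t^{p'}\}.
\]
By \eqref{eq:equiv}, the sequences $\bar Z_j$ and $\bar S_j(\bar Z_j)$ are therefore bounded in $L^{1+\delta}$, so they converge in $L^1$. By \eqref{eq:data0}, $\lambda_j\nabla F_j$ and $\lambda_j^{-1}\nabla G_j$ tend to $0$ in $L^1$. Hence $\B\bar Z=0$ and $\A^*\bar S(\bar Z)=0$. As $|\bar Z'|\approx|W'|$, Lemma~\ref{L:1d} with exponent $2$ gives \eqref{eq:W}.

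\smallskip\noindent\textit{Step 3: Conclusion.}
Cover $\Sigma_\theta$ by balls $B$ of radius $\theta/8$, centered in $\Sigma_\theta$, such that the balls $4B$ have overlap at most $c(n)$. Lemma~\ref{L:int}, the strong convergence of $W_j$, Poincar\'e's inequality and \eqref{eq:W} give
\[
\limsup_{j\to\infty}\int_{\Sigma_\theta}|\nabla\sV_j|^2\le\frac c{\theta^2}\sum_B\int_{4B}|W-(W)_{4B}|^2\le c\int_{\theta/2}^{4\theta}|W'|^2\le c_1\theta^\delta .
\]
Here $c_1$ depends neither on $\theta$ nor on $c_o$. For $c_o=2c_1$, this contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Summation over positions and scales}\label{S:sum}

\begin{proposition}\label{P:normal}
Let $\Omega$ be a smooth bounded domain, or a half-space with $d_o=\infty$. If $u$ is a local solution in $\Omega\cap B_2$, then
\[
\int_{\Omega\cap B_1}|\nabla\sV|^2\lesssim\sK:=\int_{\Omega\cap B_2}\chi_{\{d<d_o\}}|\nabla_T\sV|^2+d^2|\nabla\sV|^2+d^{-2}\sD_d .
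\]
\end{proposition}

\begin{proof}
We may assume that $\sK<\infty$. Let $\theta$ be chosen later, and let $\ell_o=\ell_o(\theta,\Omega)$ be small. For $\xi\in\partial\Omega$ and $0<\ell<\ell_o$, take a similarity of ratio $\ell$ which sends $0$ to $\xi$ and the direction $e_n$ to the inner normal. Let $U(\xi,\ell)$ and $\Sigma(\xi,\ell)$ be the images of $U_\theta$ and $\Sigma_\theta$. On $B_{4\ell}(\xi)$, the signed distance differs from the height over the tangent plane by at most $c\ell^2\le\theta\ell/8$. Consequently,
\begin{align}
\Sigma(\xi,\ell)&\supset\big\{x\in\Omega\cap B_\ell(\xi):\tfrac32\theta\ell<d(x)<2\theta\ell\big\},\label{eq:in1}\\
U(\xi,\ell)&\subset\big\{x\in\Omega\cap B_{4\ell}(\xi):\tfrac18\theta\ell<d(x)<4\ell\big\}.\label{eq:in2}
\end{align}
On $U(\xi,\ell)$, derivatives of $\sV$ parallel to the tangent plane at $\xi$ are bounded by $|\nabla_T\sV|+c\ell|\nabla\sV|$. If $|\xi|<\frac54$ and $\ell_o$ is small, Lemma~\ref{L:layer} thus gives
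\begin{equation}\label{eq:cyl}
\int_{\Sigma(\xi,\ell)}|\nabla\sV|^2\le2c_o\theta^\delta\int_{U(\xi,\ell)}|\nabla\sV|^2+c_\theta\int_{U(\xi,\ell)}\big(|\nabla_T\sV|^2+d^{-2}\sD_d\big).
\end{equation}

Let $\zeta(x)=(\frac54-|x|)_+$. For $\eps>0$ we introduce the weights
\[
\omega(x)=\zeta(x)^2\min\Big\{1,\frac{d(x)}\eps\Big\}^2,\qquad\tilde\omega(\xi,\ell)=\zeta(\xi)^2\min\Big\{1,\frac{\theta\ell}\eps\Big\}^2 .
\]
Then $\int_\Omega\omega|\nabla\sV|^2\le2\eps^{-2}\sK<\infty$. We multiply \eqref{eq:cyl} by $\tilde\omega$ and integrate with respect to the measure $\mathfrak m=\ell^{-n}\,d\mathcal H^{n-1}(\xi)\,d\ell$ on $\partial\Omega\times(0,\ell_o)$. To apply Fubini's theorem, fix $x\in\Omega\cap B_2$.

If $d(x)<\theta\ell_o$, consider the pairs with $\frac{d(x)}{2\theta}<\ell<\frac{2d(x)}{3\theta}$ and $|\xi-x|<\ell$. They form a set of $\mathfrak m$-measure comparable to $1$. For these pairs, $x\in\Sigma(\xi,\ell)$ by \eqref{eq:in1}. Since $\zeta$ is $1$-Lipschitz, they also satisfy
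\[
\omega(x)\le8\,\tilde\omega(\xi,\ell)+c_\theta d(x)^2 .
\]
By \eqref{eq:in2}, the pairs with $x\in U(\xi,\ell)$ satisfy $\frac{d(x)}4<\ell<\frac{8d(x)}\theta$ and $|\xi-x|<4\ell$. They form a set of $\mathfrak m$-measure at most $c\log\frac{32}\theta$, on which
\[
\tilde\omega(\xi,\ell)\le128\,\omega(x)+c_\theta d(x)^2 .
\]
Finally, $\omega\le c_\theta d^2$ where $d\ge\theta\ell_o$. Altogether,
\[
\int_\Omega\omega|\nabla\sV|^2\le c\,\theta^\delta\log\tfrac{32}\theta\int_\Omega\omega|\nabla\sV|^2+c_\theta\sK,
\]
where $c$ is independent of $\theta$, and $c,c_\theta$ are independent of $\eps$. We fix $\theta$ so that the first coefficient is at most $\frac12$, absorb, and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume that $\Omega\subset B_1$ and $\|F\|^p_{W^{2,p}}+\|G\|^{p'}_{W^{2,p'}}=1$. For $r\le1$ we have $\varphi_a(rt)\le r^2(a+t)^p$ if $p\ge2$, and $\varphi_a(t)\le t^p$ if $p<2$. Together with the corresponding bounds for $\varphi^*_a$, this gives
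\[
d^{-2}\sD_d\lesssim|Z|^p+|D^2F|^p+|D^2G|^{p'}+d^{\delta-1}\big(|\nabla F|^p+|\nabla G|^{p'}\big).
\]
The last bracket is bounded in $W^{1,1}(\Omega)$, so its integrals over the level sets $\{d=t\}$, $t<d_o$, are uniformly bounded. Since $\delta>0$, we infer from \eqref{eq:energy} that $\int_\Omega d^{-2}\sD_d\lesssim1$. Summing Lemma~\ref{L:int} with $z=0$ over a Whitney covering gives $\int_\Omega d^2|\nabla\sV|^2\lesssim1$. The theorem now follows from Lemma~\ref{L:tan} and Proposition~\ref{P:normal}.
\end{proof}

\section{The homogeneous problem and comparison estimates}

In this section $D_r$ stands for $B_r$ (the \emph{interior case}) or for $B_r^+$ (the \emph{boundary case}). For a function $W$ we write
\[
\osc(W;D):=\fint_D|W-(W)_D|^2 .
\]

\subsection{A priori estimates}

\begin{proposition}\label{P:hom}
Let $F_o\in\R^M$. Suppose that $v\in W^{k,p}(B_r)$ vanishes outside $D_r$ and solves $\A^*S(\A v+F_o)=0$ in $D_r$. Put $\Lambda^p=\fint_{D_r}|D^kv|^p+|F_o|^p$. Then, for every finite $q_o\in[1,\frac n{n-2}]$,
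\begin{equation}\label{eq:hom1}
\fint_{B_{r/8}}|D^kv|^{pq_o}\le c_{q_o}\Lambda^{pq_o}.
\end{equation}
If $n=2$, there is $\gamma_o=\gamma_o(p,\nu,L,\A)\in(0,1]$ such that
\begin{equation}\label{eq:hom2}
\osc\big(V(\A v+F_o);D_\rho\big)\lesssim\Big(\frac\rho r\Big)^{\gamma_o}\Lambda^p\qquad\text{for }0<\rho\le r .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z=\A v+F_o$, $\sV=V(Z)$ and $O(\rho)=\osc(\sV;D_\rho)$. In the interior case we put $E=O$. In the boundary case, for $b\in\R^N$ let $P_b=\frac1{k!}(x_n)_+^k\,b$ and $z_b=F_o+\A(e_n)b$, and put
\[
E_b(\rho)=\fint_{D_\rho}\varphi_{|z_b|}\big(|D^k(v-P_b)|\big),\qquad E(\rho)=\inf_bE_b(\rho).
\]
In both cases $O\lesssim E$ and $E(r)\lesssim\Lambda^p$.

\smallskip\noindent\textit{Step 1: Higher integrability.}
We claim that
\begin{equation}\label{eq:cacc}
\rho^2\fint_{D_{\rho/4}}|\nabla\sV|^2\lesssim E(\rho)\qquad\text{for }\rho\le r .
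\end{equation}
In the interior case this is Lemma~\ref{L:int}. In the boundary case we scale to $\rho=4$. Lemma~\ref{L:dq}, applied to $Z=z_b+\A(v-P_b)$, and Poincar\'e's inequality give $\int_{D_2}|\nabla_{x'}\sV|^2\lesssim E_b(4)$. Lemma~\ref{L:int} on Whitney balls, with $z=z_b$, gives $\int_{D_2}x_n^2|\nabla\sV|^2\lesssim E_b(4)$. Proposition~\ref{P:normal} now yields \eqref{eq:cacc}.

By Sobolev's inequality, $\fint_{B_{r/4}}|\A v|^{pq_o}\le c_{q_o}\Lambda^{pq_o}$. Hence $v_1=\mathcal P(\chi_{B_{r/4}}\A v)$ satisfies \eqref{eq:hom1}. So does $v-v_1$, by \eqref{eq:smooth}, because $\A^*\A(v-v_1)=0$ in $B_{r/4}$.

\smallskip\noindent\textit{Step 2: From the oscillation to the excess.}
We show that for some $\theta\in(0,\frac14]$
\begin{equation}\label{eq:link}
E(\theta\rho)\le\tfrac12E(\rho)+c\,O(\rho).
\end{equation}
Only the boundary case needs proof, and we scale to $\rho=1$. Define $z$ by $V(z)=(\sV)_{D_1}$, and let $y=(I-\Pi)(z-F_o)$. Fix $\eta\in C_c^\infty(B_1)$ with $\int_{\{x_n=0\}}\partial_n^{l-1}\eta=-1$. Then $\int_{D_1}\B(\eta y)=\mathbb D(e_n)y$. Also $\int_{D_1}\A v\cdot\B(\eta y)=0$, since $v$ vanishes outside $D_1$ and $\B\A=0$. Thus
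\[
\mathbb D(e_n)|y|^2=\int_{D_1}(z-Z)\cdot\B(\eta y)\lesssim|y|\int_{D_1}|Z-z| .
\]
Choose $a\in\R^N$ with $z_a=z-y$. Jensen's inequality and \eqref{eq:equiv} give $|V(z)-V(z_a)|^2\lesssim O(1)$. With $w=v-P_a$ and $\varphi=\varphi_{|z_a|}$, we obtain the first of the bounds
\[
\int_{B_1}\varphi(|\A w|)\lesssim O(1),\qquad\int_{B_1}\varphi(|D^kw|)\lesssim E(1).
\]
The second follows from \eqref{eq:shift}. Indeed, for every $b$ we have $|D^k(P_b-P_a)|\lesssim|z_b-z_a|$ and $|V(z_b)-V(z_a)|^2\lesssim E_b(1)$.

Split $w=w_1+w_2$ with $w_1=\mathcal P(\chi_{B_1}\A w)$, so that \eqref{eq:smooth} applies to $D^kw_2$. For $x\in D_\theta$, let $\bar x$ be its reflection across $\{x_n=0\}$. Since $D^kw(\bar x)=0$,
\[
|D^kw(x)|\le|D^kw_1(x)|+|D^kw_1(\bar x)|+c\,\theta\int_{B_1}|D^kw_2| .
\]
By \eqref{eq:korn} and $\varphi(\theta t)\le\theta\varphi(t)$, we get $E_a(\theta)\lesssim\theta^{-n}O(1)+\theta E(1)$. This proves \eqref{eq:link} for small $\theta$.

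\smallskip\noindent\textit{Step 3: Decay in the plane.}
Let $n=2$. The Sobolev--Poincar\'e and Cauchy--Schwarz inequalities give
\[
O(\rho)\lesssim\bigg[\frac1\rho\int_{D_\rho}|\nabla\sV|\bigg]^2\lesssim\int_{D_\rho}\frac{|x|}\rho|\nabla\sV|^2 .
\]
Write $E_j=E(\theta^jr)$ and $O_j=O(\theta^jr)$. We sum the last inequality over the radii $\theta^jr$ with $j>i$ and use \eqref{eq:cacc}. This shows $\sum_{j\ge i}O_j\lesssim E_i$. By \eqref{eq:link}, it follows that $\sum_{j\ge i}E_j\le cE_i$ for all $i$. Hence $\sum_{j>i}E_j\le(1-\frac1c)\sum_{j\ge i}E_j$. So $E_i$ decays geometrically, which proves \eqref{eq:hom2}.
\end{proof}

\subsection{Comparison}
Let $u$ be the weak solution to \eqref{eq:main}, extended by zero, with $F\in L^p(\Omega)$ and $G\in L^{p'}(\Omega)$. We move a given point $x_o\in\overline\Omega$ to the origin. In the interior case we assume $B_r(x_o)\subset\Omega$ and let $\Psi$ be the identity. In the boundary case $x_o\in\partial\Omega$, we rotate so that $\Omega=\{x_n>\phi(x')\}$ near $0$ with $\nabla\phi(0)=0$, and let $\Psi(y)=(y',y_n+\phi(y'))$. This map preserves volume. For $r\le r_o$, with $r_o$ small and independent of $x_o$, it satisfies $B_{r/2}\subset\Psi(B_r)\subset B_{2r}$.

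\begin{lemma}[Comparison estimate]\label{L:comp}
Let $r\le r_o$, $\tau\in[r,1]$, $\Lambda>0$ and $F_o,G_o\in\R^M$ satisfy
\[
\fint_{\Psi(D_r)}|D^ku|^p+|F_o|^p+|G_o|^{p'}\le\Lambda^p,\qquad\fint_{\Psi(D_r)}|F-F_o|^p+|G-G_o|^{p'}\le\tau\Lambda^p .
\]
Then there is $v$ as in Proposition~\ref{P:hom} such that, with $\kappa=\kappa(p)\in(0,1]$,
\[
\fint_{D_r}\big|(D^ku)\circ\Psi-D^kv\big|^p+\big|\sV\circ\Psi-V(\A v+F_o)\big|^2\lesssim\tau^\kappa\Lambda^p .
\]
In particular, $\fint_{D_r}|D^kv|^p\lesssim\Lambda^p$.
\end{lemma}

\begin{proof}
We normalize to $\Lambda=1$ and write $\|\cdot\|_s$ for averaged norms on $D_r$. Under $\Psi$, the operator $\A$ becomes $\A+\mathbb L$. Here $\mathbb L$ has order at most $k$ and bounded coefficients, and those of order $k$ are at most $cr$. For $w$ vanishing outside $D_r$, Poincar\'e's inequality gives $\|\mathbb Lw\|_p\lesssim r\|D^kw\|_p$. The same applies to $D^k$ in place of $\A$. For small $r_o$, the maps $\tilde u=u\circ\Psi$ and $Z_o=\A\tilde u+F_o$ thus satisfy
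\[
\|D^k\tilde u\|_p\lesssim1,\qquad\|(D^ku)\circ\Psi-D^k\tilde u\|_p+\|Z\circ\Psi-Z_o\|_p\lesssim\tau^{1/p}.
\]
Let $v\in\tilde u+W^{k,p}_0(D_r)$ solve $\A^*S(\A v+F_o)=0$, and put $w=\tilde u-v$. Testing this equation with $w$ and using \eqref{eq:korn} gives $\|D^kw\|_p\lesssim1$. Next we test both equations with $w$. Since $\int G_o\cdot\A w=0$, we find
\[
\|V(Z_o)-V(\A v+F_o)\|_2^2\approx\fint_{D_r}\big[S(Z_o)-\sigma\circ\Psi+G\circ\Psi-G_o\big]\cdot\A w-(\sigma-G)\circ\Psi\cdot\mathbb Lw .
\]
By \eqref{eq:S}, \eqref{eq:equiv} and H\"older's inequality, the maps $S\colon L^p\to L^{p'}$, $V\colon L^p\to L^2$ and $V^{-1}\colon L^2\to L^p$ are H\"older continuous on bounded sets, with exponents depending only on $p$. The first of these facts bounds the right-hand side by a positive power of $\tau$. The other two, together with \eqref{eq:korn}, give the claim.
\end{proof}

\section{Proof of the integrability and continuity results}

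\subsection{Proof of Theorem~\ref{T2}}
By \eqref{eq:energy}, we may assume $q>1$. Fix a finite $q_o\in(q,\frac n{n-2}]$. Let $H=|D^ku|^p$ and $f=|F|^p+|G|^{p'}$, both extended by zero. The parameters $A\ge1$ and $\eps\in(0,r_o)$ are chosen later.

\smallskip\noindent\textit{Step 1: Stopping time.}
Let
\[
\lambda>\lambda_o:=|B_{\eps/720}|^{-1}\int_\Omega H+\eps^{-1}f .
\]
For a.e.\ $x$ with $H(x)>\lambda$, there is a largest ball $B=B_\rho(x)$ with $\fint_BH+\eps^{-1}f=\lambda$. It satisfies $720\rho<\eps$, and the averages over larger concentric balls are below $\lambda$. Discarding the parts of $B$ where $H\le\lambda/4$ or $f\le\eps\lambda/4$ from the respective integrals, we get
\begin{equation}\label{eq:stop}
\lambda|B|\le2\int_{B\cap\{H>\lambda/4\}}H+\frac2\eps\int_{B\cap\{f>\eps\lambda/4\}}f .
\end{equation}

\smallskip\noindent\textit{Step 2: Comparison.}
If $d(x)\ge40\rho$, let $x_o=x$ and $r=40\rho$. Otherwise let $x_o$ be a nearest boundary point and $r=720\rho$. In both cases $5B\subset\Psi(B_{r/8})$ and $\Psi(B_r)\subset1500B$. We apply Lemma~\ref{L:comp} with $F_o=G_o=0$, $\tau=\eps$ and $\Lambda^p=c(n)\lambda$, and then \eqref{eq:hom1}. This gives non-negative functions $H_1,H_2$ such that
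\[
H\le H_1+H_2\ \text{ on }5B,\qquad\fint_{5B}H_1\le c\,\eps^\kappa\lambda,\qquad\fint_{5B}H_2^{q_o}\le c\,\lambda^{q_o}.
\]
Where $H>A\lambda$, we have $H\le2H_1+(A\lambda)^{1-q_o}(2H_2)^{q_o}$. Therefore
\[
\int_{5B\cap\{H>A\lambda\}}H\le c\,\mathsf Q\,\lambda|B|,\qquad\mathsf Q:=\eps^\kappa+A^{1-q_o}.
\]

\smallskip\noindent\textit{Step 3: Integration over the levels.}
Vitali's covering theorem and \eqref{eq:stop} yield
\[
\int_{\{H>A\lambda\}}H\le c\,\mathsf Q\bigg[\int_{\{H>\lambda/4\}}H+\frac1\eps\int_{\{f>\eps\lambda/4\}}f\bigg].
\]
The quantity $\sI(T)=\int_0^T\lambda^{q-2}\int_{\{H>\lambda\}}H\,dx\,d\lambda$ is finite for every $T$. We multiply the last inequality by $\lambda^{q-2}$ and integrate over $(\lambda_o,T/A)$. For $T>A\lambda_o$, this gives
\[
\sI(T)\le\sI(A\lambda_o)+c\,A^{q-1}\mathsf Q\,\sI(T)+c_{A,\eps}\int_\Omega f^q .
\]
Since $q<q_o$, we can choose first $A$ and then $\eps$ so that $cA^{q-1}\mathsf Q\le\frac12$. By \eqref{eq:energy}, we have $\sI(A\lambda_o)\le c\lambda_o^{q-1}\int_\Omega H\le c\int_\Omega f^q$. We absorb and let $T\to\infty$. As $\sI(T)\to\frac1{q-1}\int_\Omega H^q$, the theorem follows.\qed

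\subsection{Proof of Theorem~\ref{T3}}
Here constants may also depend on $F$, $G$ and the auxiliary exponents. Let $O(x,\rho)=\osc(\sV;\Omega\cap B_\rho(x))$. By Theorem~\ref{T2}, $D^ku\in L^t(\Omega)$ for all $t<\infty$. For every $\eta>0$, Lemma~\ref{L:comp} therefore applies with $F_o=F(x_o)$, $G_o=G(x_o)$, $\tau=r^\alpha$ and $\Lambda^p=cr^{-\eta}$. Together with \eqref{eq:hom2}, it gives
\[
O(x_o,\rho)\le c\,r^{-\eta}\Big[\Big(\frac\rho r\Big)^{\gamma_o}+\Big(\frac r\rho\Big)^2r^{\alpha\kappa}\Big],\qquad2\rho\le r\le r_o,
\]
provided that $x_o\in\partial\Omega$ or $d(x_o)\ge r$. For $0<\beta\le\beta_o:=\alpha\kappa/8$, we choose $r=\rho^{1-\beta}$ and $\eta=\gamma_o\beta/2$. For small $\rho$ we obtain
\begin{equation}\label{eq:camp}
O(x_o,\rho)\le c\,\rho^{\gamma_o\beta/2}\qquad\text{if }x_o\in\partial\Omega\ \text{ or }\ d(x_o)\ge\rho^{1-\beta}.
\end{equation}
Now fix $\beta=\gamma_o\beta_o/16$. If $d(x_o)<\rho^{1-\beta}$, we use \eqref{eq:camp} with $\beta_o$ at a nearest boundary point $\xi$. Then
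\[
O(x_o,\rho)\le c\,\rho^{-2\beta}O\big(\xi,2\rho^{1-\beta}\big)\le c\,\rho^{-2\beta+8\beta(1-\beta)}\le c\,\rho^{\beta}.
\]
Thus \eqref{eq:camp} holds for all $x_o\in\overline\Omega$. By Campanato's theorem, $\sV$ is H\"older continuous on $\overline\Omega$, and hence so is $\A u=V^{-1}(\sV)-F$.\qed

\subsection{Proof of Corollary~\ref{C}}
Let $u$ solve \eqref{eq:main} with $p=s'$, $\A=\Delta$, $S(z)=|z|^{p-2}z$, $F=0$ and $G=g$. By Weyl's lemma, $\tilde h=g-S(\Delta u)\in L^s(\Omega)$ is harmonic. Since $u\in W^{2,p}_0(\Omega)$, the function $|g-\tilde h|^{s-2}(g-\tilde h)=\Delta u$ annihilates all harmonic functions in $L^s(\Omega)$. Strict convexity gives $h=\tilde h$. Hence
\[
g-h=S(\Delta u),\qquad|g-h|^{\frac{s-2}2}(g-h)=V(\Delta u),
\]
and the three assertions follow from Theorems~\ref{T1}, \ref{T2} and \ref{T3}, respectively.\qed

\end{document}
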